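\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\st}{\textup{st}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\arcosh}{arcosh}

\title[The systolic inequality for aspherical metric surfaces]{The optimal systolic inequality for aspherical metric surfaces and its equality cases}
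\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every metric space homeomorphic to a closed surface other than the sphere and the projective plane has Hausdorff area at least $\pi/4$ times the square of its systole. Ikonen, Marti and Vikman proved this for length metrics on the torus. The constant turns out to be optimal for the Klein bottle as well, and a conjecture of Sabourau and Yassine on Finsler Klein bottles follows. We determine all length spaces for which equality holds, both in this inequality and in Pu's inequality. When the Euler characteristic is at most $-2$, we prove that even Loewner's Riemannian constant $\sqrt3/2$ is valid for all metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By a \emph{metric surface} we mean a metric space $X$ homeomorphic to a closed connected surface. Its \emph{area} $\Area(X)$ is its two-dimensional Hausdorff measure, and its \emph{systole} $\sys(X)$ is the infimum of the lengths of its non-contractible loops. Among Riemannian metrics, the least value of $\Area/\sys^2$ is $\sqrt3/2$ on the torus (Loewner), $2/\pi$ on the projective plane (Pu \cite{Pu}), and, as an infimum, $2\sqrt2/\pi$ on the Klein bottle (Bavard \cite{Ba}). Inequalities with non-optimal constants hold in far greater generality \cite{Gr,LLNR}.

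The first two results have counterparts for reversible Finsler metrics. Ivanov \cite{Iv} showed that Pu's constant does not change. On the torus, the optimal constant is $2/\pi$ for the Holmes--Thompson area $\Area_\HT$ (Sabourau \cite{Sa}) and $\pi/4$ for the Hausdorff area (Balacheff and Gil Moreno de Mora \cite{BG}). Both values rest on work of Burago and Ivanov \cite{BI02,BI12}. Ikonen, Marti and Vikman \cite[Theorems 1.1 and 1.2]{IMV} recently passed from Finsler metrics to length metrics.

\medskip
\textbf{Systolic inequalities for length surfaces.} A length space $X$ satisfies $\Area(X)\ge\frac\pi4\sys(X)^2$ if it is homeomorphic to the torus, and $\Area(X)\ge\frac2\pi\sys(X)^2$ if it is homeomorphic to the projective plane.
\medskip

They give examples attaining both constants, but do not classify the extremal spaces. For the Klein bottle, the optimal constant was, to our knowledge, unknown even for Finsler metrics. Sabourau and Yassine \cite{SY} proposed the following statement and proved it under symmetry assumptions.

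\medskip
\textbf{Conjecture of Sabourau and Yassine.} Every reversible Finsler Klein bottle satisfies $\Area_\HT\ge\frac2\pi\sys^2$.
\medskip

In higher genus there has been recent progress in the Riemannian case. Chodosh and Vikman \cite{CV} proved a sharp lower bound for the area of the largest ball of a given radius in the universal cover. From it, Li \cite{Li} deduced the next estimate, which shows that all orientable Riemannian surfaces of positive genus obey Loewner's inequality.

\medskip
\textbf{Systolic inequality in higher genus.} A closed orientable Riemannian surface $M$ with Euler characteristic $\chi<0$ satisfies
\begin{equation}\label{eq:Li}
\Area(M)\ge\frac{\pi|\chi|}{2\arcosh^2(1+|\chi|)}\,\sys(M)^2 .
\end{equation}

\subsection{Main results}
Our main theorem extends the torus inequality of \cite{IMV} to all aspherical surfaces, removes the length assumption, and identifies the extremal length spaces.

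\begin{theorem}\label{thm:main}
Every metric surface $X$ with $\chi(X)\le0$ satisfies
\[
\Area(X)\ge\frac\pi4\sys(X)^2 .
\]
If $X$ is a length space, then equality holds if and only if, after rescaling, $X$ is isometric to one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a flat torus $(\R^2/\Z^2,\norm{\cdot})$, where the unit ball of the norm has Lebesgue measure $4$ and has no nonzero point of $\Z^2$ in its interior;
\item the Klein bottle $(\R^2/\Gamma,\norm{\cdot}_\infty)$, where $\Gamma$ is generated by $(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$.
\end{enumerate}
\end{theorem}

The length assumption is needed for the classification, since replacing $d$ by $\min\{d,\varepsilon\}$ affects neither area nor systole. For negative Euler characteristic we prove more.

\begin{theorem}\label{thm:negative}
Let $\kappa=21/20$. Every metric surface $X$ with $\chi=\chi(X)<0$ satisfies
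\[
\Area(X)\ge\frac{\pi|\chi|}{2\kappa\arcosh^2(1+\kappa|\chi|)}\,\sys(X)^2 .
\]
The coefficient exceeds $0.82>\pi/4$ if $\chi=-1$, and $0.92>\sqrt3/2$ if $\chi\le-2$.
\end{theorem}

Thus \eqref{eq:Li}, which corresponds to $\kappa=1$, holds for arbitrary metrics up to a small loss. We do not claim that these coefficients are optimal. On the projective plane, we again remove the length assumption and prove rigidity.

\begin{theorem}\label{thm:RP}
Every metric surface $X$ homeomorphic to $\RP$ satisfies
\[
\Area(X)\ge\frac2\pi\sys(X)^2 .
\]
If $X$ is a length space, then equality holds if and only if $X$ is isometric to a Riemannian projective plane of constant curvature.
\end{theorem}

By Mahler's inequality, see \eqref{eq:mahler} below, a reversible Finsler surface has $\Area_\HT\ge\frac8{\pi^2}\Area$, with equality for the supremum norm. Theorem~\ref{thm:main} therefore has the following consequence.

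\begin{corollary}
Every closed reversible Finsler surface with $\chi\le0$ satisfies $\Area_\HT\ge\frac2\pi\sys^2$, and the Klein bottle in \textup{(b)} attains equality. In particular, the conjecture of Sabourau and Yassine is true.
\end{corollary}

Following \cite{IMV}, we access metric surfaces through the uniformization theorem of Ntalampekos and Romney \cite{NR}. We apply it to the closed surface rather than to disks, and obtain a reduction that works in every topological type.

\begin{proposition}\label{prop:approx}
Let $X$ be a metric surface of finite area that is not a sphere. Then there are continuous reversible Finsler metrics $F_n$ on a smooth surface $Z$ homeomorphic to $X$ such that
\[
\limsup_{n\to\infty}\Area(Z,F_n)\le\Area(X)
\quad\text{and}\quad
\liminf_{n\to\infty}\sys(Z,F_n)\ge\sys(X).
\]
\end{proposition}

So on each surface the optimal metric constant equals the optimal Finsler constant. Two further ideas are needed. For the Klein bottle, we show that the stable norm of the orientation cover is bounded below by the systole on a lattice twice as dense as the lattice of deck translations. For $\chi<0$, we run the averaging argument of \cite{CV} in a conformal structure in which all tangent norms are almost round in the mean square sense.

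\subsection{Structure of the paper}
Section~\ref{sec:pre} collects the known results that we use, and Section~\ref{sec:approx} proves Proposition~\ref{prop:approx}. The torus and the Klein bottle are treated in Sections~\ref{sec:torus} and~\ref{sec:klein}. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative} and thereby finishes Theorem~\ref{thm:main}. Theorem~\ref{thm:RP} is proved in Section~\ref{sec:RP}.

\section{Preliminaries}\label{sec:pre}

The measure $\cH^2$ is normalized to agree with Lebesgue measure $|\cdot|$ on the Euclidean plane. Two maps into a metric surface are homotopic once they are uniformly close enough. In particular, the systole is positive. It is finite for every length surface other than a sphere.

\subsection{Norms}
For a seminorm $s$ on a Euclidean plane, let $|s|$ be its maximum on the unit circle, and put
\[
J(s)=\frac{\pi}{|\{s\le1\}|},\qquad
J^*(s)=\frac1\pi\,\big|\{\xi\text{ linear}:|\xi(v)|\le s(v)\text{ for all }v\}\big| .
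\]
Both functions are continuous and monotone in $s$, are at most $|s|^2$, and vanish exactly when $s$ is not a norm. The planar inequalities of Mahler and Blaschke--Santal\'o \cite[Chapter 10]{Sch} say that
\begin{equation}\label{eq:mahler}
\frac8{\pi^2}J(s)\le J^*(s)\le J(s).
\end{equation}
A norm gives equality on the right only if it comes from an inner product.

From now on, a \emph{Finsler metric} $F$ is a continuous family of (symmetric) norms on the tangent planes of a smooth surface. Relative to any background Riemannian metric, the Hausdorff area of the associated length space is $\int J(F)$, and $\Area_\HT=\int J^*(F)$.

We use the following inequality of Burago and Ivanov \cite[Proposition 2.2]{BI12}. Here $2$-forms on $\R^2$ are identified with numbers.

\begin{proposition}\label{prop:BI}
Let $s$ be a seminorm on $\R^2$, let $\eta_1,\dots,\eta_n$ be linear functions with $|\eta_i(\cdot)|\le s$, and let $\lambda_1,\dots,\lambda_n\ge0$ have sum $1$. Then
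\[
\pi\sum_{i<j}\lambda_i\lambda_j|\eta_i\wedge\eta_j|\le J(s).
\]
If $\{s\le1\}$ is a $2n$-gon with sides on the lines $\eta_i=\pm1$, then equality holds for suitable positive weights $\lambda_i$.
\end{proposition}

In \cite{BI12} the inequality is stated for polygonal norms. The general case follows by applying it to $\max_i|\eta_i(\cdot)|\le s$.

We also need Minkowski's theorem with its equality case \cite[\S\S5 and 12]{GL}. Let $\Lambda\subset\R^2$ be a lattice of covolume $|\Lambda|$, and let $K$ be a symmetric convex body with no nonzero point of $\Lambda$ in its interior. Then $|K|\le4|\Lambda|$, and if equality holds then $K$ is a parallelogram or a hexagon.

\subsection{Sobolev maps}
Let $Z$ be a Riemannian surface, $X$ a complete separable metric space, and $h\in W^{1,2}_{\mathrm{loc}}(Z,X)$ a continuous map. At almost every point, $h$ has an approximate metric derivative $\md h$. This is a seminorm on the tangent plane, and $|\md h|\in L^2_{\mathrm{loc}}$ is the minimal weak upper gradient of $h$. The following facts are standard; see \cite{AK,Ka} and \cite[Sections 3 and 4]{LW}.

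\begin{enumerate}[label=(S\arabic*)]
\item If $\varphi\colon X\to\R$ is $1$-Lipschitz, then $\varphi\circ h\in W^{1,2}_{\mathrm{loc}}$ and $|d(\varphi\circ h)(\cdot)|\le\md h$ almost everywhere. If $(x_j)$ is dense in $X$ and $\varphi_j=d(x_j,\cdot)$, then $\md h=\sup_j|d(\varphi_j\circ h)(\cdot)|$ almost everywhere.
\item There is a null set $N\subset Z$ such that, for all measurable $E\subset Z\setminus N$,
\[
\int_EJ(\md h)=\int_X\#\big(E\cap h^{-1}(x)\big)\,d\cH^2(x).
\]
\item If $\psi$ is a quasiconformal homeomorphism onto $Z$, then $h\circ\psi\in W^{1,2}_{\mathrm{loc}}$ and $\md(h\circ\psi)=(\md h)\circ d\psi$ almost everywhere.
\item If $\md h\le F$ almost everywhere for a Finsler metric $F$, then $h$ is $1$-Lipschitz on $(Z,F)$.
\end{enumerate}
The last two follow from their real-valued versions by (S1). For planar quasiconformal theory we refer to \cite{AIM}.

\section{Approximation by Finsler surfaces}\label{sec:approx}

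We use the uniformization theorem in the following form.

\begin{proposition}\label{prop:unif}
Let $X$ be a metric surface of finite area. There are a closed Riemannian surface $Z$ of constant curvature and a continuous surjection $h\in W^{1,2}(Z,X)$, homotopic to a homeomorphism, such that
\begin{equation}\label{eq:unif}
|\md h|^2\le\frac4\pi J(\md h)\quad\text{a.e.},
\qquad
\int_ZJ(\md h)\le\Area(X).
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.3 and Section 1.2]{NR}, there are such a surface $Z$ and a continuous surjection $h\in W^{1,2}(Z,X)$ with the following properties: it has connected fibers, it is a uniform limit of homeomorphisms, and $|\md h|^2\le\frac4\pi J_h$, where $J_h$ is the Radon--Nikodym derivative of $E\mapsto\cH^2(h(E))$. By (S2), $J_h\le J(\md h)$ almost everywhere. This gives the first inequality.

The second follows from (S2) once we know that $h^{-1}(h(z))=\{z\}$ for almost every $z$ with $J(\md h_z)>0$. We recall the classical argument; cf.\ \cite{GZ}. By (S1), for almost every such $z$ there are $j,k$ such that $f=(\varphi_j,\varphi_k)\circ h$ has an invertible weak differential $A$ at $z$. Discarding a null set, we may also assume that, in a chart, the maps $v\mapsto(f(z+rv)-f(z))/r$ converge to $A$ in $W^{1,2}$ of the unit disk as $r\to0$. By Fubini's theorem, a subsequence converges in $W^{1,2}$, hence uniformly, on some circle centered at $0$. So there are arbitrarily small circles around $z$ that miss the fiber through $z$. Being connected, this fiber is $\{z\}$.
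\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $h\colon Z\to X$ from Proposition~\ref{prop:unif} and fix $n$. Let $x_1,\dots,x_k$ be $1/n$-dense in $X$, and define $\Phi\colon X\to\R^k$ by $\Phi(x)=(d(x_j,x))_j$. Then
\[
d(x,y)\le\norm{\Phi(x)-\Phi(y)}_\infty+2/n,
\qquad
\norm{d(\Phi\circ h)(\cdot)}_\infty\le\md h\quad\text{a.e.}
\]
Choose smooth maps $w_i\colon Z\to\R^k$ converging to $\Phi\circ h$ uniformly and in $W^{1,2}$. Along a subsequence, the Finsler metrics $v\mapsto\norm{dw_i(v)}_\infty+|v|/i$ converge almost everywhere to $\norm{d(\Phi\circ h)(\cdot)}_\infty$ and are dominated by an $L^2$ function. By dominated convergence, we can choose $F_n$ among them so that
\begin{equation}\label{eq:approx-area}
\Area(Z,F_n)\le\int_ZJ(\md h)+\frac1n,
\qquad
\Area_\HT(Z,F_n)\le\int_ZJ^*(\md h)+\frac1n,
\end{equation}
and so that the corresponding $w_i$ is uniformly within $1/n$ of $\Phi\circ h$. The area assertion follows from \eqref{eq:unif}. As $w_i$ is $1$-Lipschitz on $(Z,F_n)$, we also have
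\begin{equation}\label{eq:almost-lip}
d(h(p),h(q))\le d_{F_n}(p,q)+4/n\qquad\text{for all }p,q\in Z.
\end{equation}

Let $L>\liminf_n\sys(Z,F_n)$. For infinitely many $n$ there is a non-contractible $L$-Lipschitz loop $\gamma_n\colon\R/\Z\to(Z,F_n)$. The loops $h\circ\gamma_n$ are non-contractible. They are equicontinuous by \eqref{eq:almost-lip}, so a subsequence converges uniformly to a non-contractible loop. By \eqref{eq:almost-lip} again, the limit is $L$-Lipschitz. Hence $\sys(X)\le L$.
\end{proof}

Since Finsler surfaces are length spaces, it now suffices to prove Theorem~\ref{thm:main} for length spaces, and Theorem~\ref{thm:negative} for Finsler surfaces.

\section{Systolic rigidity for the torus}\label{sec:torus}

\subsection{The stable norm}
Let $\Lambda\subset\R^2$ be a lattice. A length metric on the surface $\R^2/\Lambda$ lifts to a $\Lambda$-periodic length metric $d$ on $\R^2$. There is a unique norm on $\R^2$, the \emph{stable norm}, such that
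\begin{equation}\label{eq:stable}
\norm{z}_\st=\min_{p\in\R^2}d(p,p+z)\qquad\text{for all }z\in\Lambda;
\end{equation}
see \cite[Section 8.5]{BBI} and \cite[Section 4.1]{IMV}. We write $K$ for its unit ball.

\subsection{Equality in the area comparison}
The inequality in the next proposition is due to Burago and Ivanov \cite{BI02,BI12} for Finsler metrics, and is \cite[Proposition 4.4]{IMV} for length metrics. What we add is the equality statement. We derive the inequality again, using the calibrations of Burago and Ivanov, because the equality statement is read off from that derivation. The last step is related to the Lipschitz--volume rigidity of \cite{MN}.

\begin{proposition}\label{prop:torus}
We have $\Area(\R^2/\Lambda,d)\ge\pi|\Lambda|/|K|$. If equality holds and $K$ is a parallelogram or a hexagon, then there is a surjective isometry $U\colon(\R^2,d)\to(\R^2,\norm{\cdot}_\st)$ with $U(p+z)=U(p)+z$ for all $p\in\R^2$ and $z\in\Lambda$.
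\end{proposition}

\begin{proof}
We may assume that the area is finite. Precompose the map from Proposition~\ref{prop:unif} with a suitable affine diffeomorphism of flat tori, and lift it. This gives a continuous surjection $H\colon\R^2\to(\R^2,d)$ in $W^{1,2}_{\mathrm{loc}}$ with $H(p+z)=H(p)+z$ for $z\in\Lambda$, and a constant $C$, such that
\begin{equation}\label{eq:H}
|\md H|^2\le CJ(\md H)\quad\text{a.e.},
\qquad
\int_{\R^2/\Lambda}J(\md H)\le\Area(\R^2/\Lambda,d).
\end{equation}

\emph{Step 1: the inequality.} Let $P\supset K$ be a symmetric $2n$-gon with sides on the lines $\xi_i=\pm1$, and let $\lambda_i>0$ be weights giving equality for $P$ in Proposition~\ref{prop:BI}. Put
\[
u_i(p)=\inf_{z\in\Lambda}\big(\xi_i(z)+d(p,z)\big),\qquad w_i=u_i\circ H .
\]
Since $|\xi_i(z)|\le\norm{z}_\st\le d(0,z)$, the function $u_i$ is finite. It is $1$-Lipschitz for $d$, and $u_i(p+z)=u_i(p)+\xi_i(z)$ for $z\in\Lambda$. Thus $|dw_i(\cdot)|\le\md H$, and $w_i-\xi_i$ is periodic. Stokes' theorem and smooth approximation give $\int_{\R^2/\Lambda}dw_i\wedge dw_j=|\Lambda|\,\xi_i\wedge\xi_j$. With all integrals taken over $\R^2/\Lambda$, Proposition~\ref{prop:BI} yields
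\begin{equation}\label{eq:chain}
\begin{split}
\frac{\pi|\Lambda|}{|P|}
&=\pi\sum_{i<j}\lambda_i\lambda_j\Big|\int dw_i\wedge dw_j\Big|
\le\pi\int\sum_{i<j}\lambda_i\lambda_j|dw_i\wedge dw_j|\\
&\le\int J(\md H)\le\Area(\R^2/\Lambda,d).
\end{split}
\end{equation}
Letting $|P|\to|K|$ proves the inequality.

\emph{Step 2: the pointwise equality case.} Assume now that equality holds and that we can take $P=K$ with $n\in\{2,3\}$. Then \eqref{eq:chain} consists of equalities. So, almost everywhere, each $dw_i\wedge dw_j$ is zero or has the sign of $\xi_i\wedge\xi_j$, and
\[
\sum_{i<j}\lambda_i\lambda_j|dw_i\wedge dw_j|=\frac{t}{|K|},
\qquad\text{where }t=\frac{|K|}{\pi}J(\md H).
\]
We claim that almost everywhere
\begin{equation}\label{eq:proportional}
dw_i\wedge dw_j=t\,\xi_i\wedge\xi_j\qquad\text{for all }i,j.
\end{equation}
This is clear for $n=2$. For $n=3$, fix a point and let $b_{ij}=|dw_i\wedge dw_j|$. By Proposition~\ref{prop:BI}, the function $\mu\mapsto\sum_{i<j}\mu_i\mu_jb_{ij}$ attains its maximum over the simplex of weights at the interior point $\lambda$. The Lagrange condition reads
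\[
\sum_{j\ne i}\lambda_jb_{ij}=2t/|K|,\qquad i=1,2,3.
\]
This linear system for $(b_{23},b_{13},b_{12})$ has determinant $2\lambda_1\lambda_2\lambda_3\ne0$. For the same reason, the numbers $|\xi_i\wedge\xi_j|$ solve the system with $t=1$. Hence $b_{ij}=t|\xi_i\wedge\xi_j|$, and \eqref{eq:proportional} follows.

\emph{Step 3: a $1$-Lipschitz map.} Define $U\colon\R^2\to\R^2$ by $\xi_i\circ U=u_i$ for $i=1,2$, and let $W=U\circ H$. Both maps commute with the translations in $\Lambda$, and $\det dW=t$.

If $n=3$, then $\eta=d(w_3-\xi_3\circ W)$ satisfies $\eta\wedge dw_1=\eta\wedge dw_2=0$ by \eqref{eq:proportional}. Thus $\eta=0$ where $t>0$. Where $t=0$, we have $\md H=0$ by \eqref{eq:H}, and again $\eta=0$. So $w_3-\xi_3\circ W$ is constant. As $H$ is onto, $u_3-\xi_3\circ U$ is constant too.

Since $\norm{\cdot}_\st=\max_i|\xi_i(\cdot)|$, in both cases $U\colon(\R^2,d)\to(\R^2,\norm{\cdot}_\st)$ is $1$-Lipschitz.

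\emph{Step 4: its inverse.} Almost everywhere, $\norm{dW(\cdot)}_\st\le\md H$, and $J$ takes the value $\pi t/|K|$ on both seminorms. If $t>0$, their unit balls are nested and have the same area. If $t=0$, both seminorms vanish. Therefore
\begin{equation}\label{eq:md-equal}
\md H=\norm{dW(\cdot)}_\st\quad\text{a.e.}
\end{equation}
Together with \eqref{eq:H}, this gives $|dW|^2\le C'\det dW$, so $W$ is quasiregular. By Sto\"ilow factorization, $W=G\circ\psi$ with $G$ entire and $\psi$ a quasiconformal homeomorphism of the plane. Since $W-\mathrm{id}$ is bounded, $W$ is proper of degree one. Hence $G$ is affine and $W$ is a quasiconformal homeomorphism.

By \eqref{eq:md-equal}, (S3) and (S4), the map $V=H\circ W^{-1}\colon(\R^2,\norm{\cdot}_\st)\to(\R^2,d)$ is $1$-Lipschitz. It is onto and $U\circ V=\mathrm{id}$. Thus $U$ and $V$ are mutually inverse isometries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for the torus}
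Let $X=(\R^2/\Z^2,d)$ be a length space with systole $1$. By \eqref{eq:stable}, $K$ has no nonzero lattice point in its interior. So $|K|\le4$, and Proposition~\ref{prop:torus} gives $\Area(X)\ge\pi/|K|\ge\pi/4$. If $\Area(X)=\pi/4$, then $|K|=4$ and $K$ is a parallelogram or a hexagon. The map $U$ then descends to an isometry from $X$ onto a torus of type (a). Conversely, a torus of type (a) has area $\pi/4$ and systole at least $1$, so it attains equality. \qed

\section{Systolic inequality for the Klein bottle}\label{sec:klein}

Let $X$ be a length space homeomorphic to the Klein bottle, scaled so that $\sys(X)=1$. Identify $X$ topologically with $\R^2/\Gamma$, where $\Gamma$ is as in Theorem~\ref{thm:main}, and write $a(x,y)=(x+1,-y)$. The lifted length metric $d$ is $\Gamma$-invariant, and
\begin{equation}\label{eq:displacement}
d(gp,g'p)\ge1\qquad\text{for all }p\in\R^2\text{ and distinct }g,g'\in\Gamma .
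\end{equation}
The translations in $\Gamma$ form the lattice $\Lambda=2\Z\times\Z$, and the torus $\R^2/\Lambda$ covers $X$ twice. Let $K$ be the unit ball of its stable norm. Proposition~\ref{prop:torus} gives
\begin{equation}\label{eq:klein-area}
\Area(X)=\tfrac12\Area(\R^2/\Lambda,d)\ge\pi/|K|.
\end{equation}
Minkowski's theorem for $\Lambda$ would only yield $|K|\le8$. We gain the missing factor by using instead the lattice
\[
\Lambda'=\{(j,k/2):j,k\in\Z,\ j\equiv k\bmod 2\},
\]
which has covolume $1$. Although $\Lambda'$ need not act isometrically on $(\R^2,d)$, it is still controlled by the systole.

\begin{lemma}\label{lem:lattice}
The stable norm is invariant under $(x,y)\mapsto(x,-y)$, and $\norm{z}_\st\ge1$ for every $z\in\Lambda'\setminus\{0\}$.
\end{lemma}

\begin{proof}
The isometry $a$ conjugates the translation by $(x,y)$ to the translation by $(x,-y)$. The invariance thus follows from \eqref{eq:stable}. By convexity, $\norm{(x,y)}_\st$ is then a nondecreasing function of $|x|$ and of $|y|$.

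If $j,k$ are even and not both zero, then $(j,k/2)\in\Lambda\setminus\{0\}$, and the bound follows from \eqref{eq:stable} and \eqref{eq:displacement}. If $j,k$ are odd, then $\norm{(j,k/2)}_\st\ge\norm{(1,1/2)}_\st$. So it remains to show that $L=\norm{(2,1)}_\st$ is at least $2$. We do so by cutting a shortest loop in this class into two one-sided loops.

Let $\tau\in\Gamma$ be the translation by $(2,1)$. By \eqref{eq:stable}, there is a unit speed curve $c\colon[0,L]\to(\R^2,d)$ with $c(L)=\tau c(0)$. The curves $c$ and $a\circ c$ project to loops in $\R^2/\Lambda$ with the linearly independent homology classes $(2,1)$ and $(2,-1)$. These loops have nonzero intersection number, so they meet. Hence there are $0\le t_1\le t_2\le L$ and an orientation-reversing $g\in\Gamma$ with $c(t_2)=gc(t_1)$. Since $g$ differs from both the identity and $\tau$, \eqref{eq:displacement} gives
\[
t_2-t_1\ge d\big(c(t_1),gc(t_1)\big)\ge1
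\]
and
\[
(L-t_2)+t_1\ge d\big(c(t_2),c(L)\big)+d\big(\tau c(0),\tau c(t_1)\big)\ge d\big(gc(t_1),\tau c(t_1)\big)\ge1 .
\]
Adding the two estimates gives $L\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the Klein bottle]
Lemma~\ref{lem:lattice} and Minkowski's theorem give $|K|\le4$. Hence $\Area(X)\ge\pi/4$ by \eqref{eq:klein-area}.

Suppose that equality holds. Then $|K|=4$, so $K$ is a parallelogram or a hexagon, and \eqref{eq:klein-area} is an equality. Let $U$ be the isometry from Proposition~\ref{prop:torus}. By the Mazur--Ulam theorem, $UaU^{-1}$ is affine. It acts on $\Lambda$ by conjugation as $a$ does, and its square is the translation by $(2,0)$. It therefore has the form $(x,y)\mapsto(x+1,b-y)$. Composing $U$ with a vertical translation, we may assume that $b=0$. Then $X$ is isometric to $(\R^2/\Gamma,\norm{\cdot}_\st)$.

The $\Gamma$-orbit of the origin contains $(1,0)$ and $(0,1)$, so both vectors have stable norm at least $1$. By the monotonicity noted above, $K\subset[-1,1]^2$. As $|K|=4$, the stable norm is the supremum norm.

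Conversely, each nontrivial element of $\Gamma$ moves every point by at least $1$ in the supremum norm, and $[0,1]^2$ is a fundamental domain. So the space in (b) has systole $1$ and area $\pi/4$.
\end{proof}

\section{Systolic inequality for negative Euler characteristic}\label{sec:negative}

Replacing a Finsler metric by a larger Riemannian one can cost a factor $4/\pi$ in area, which is too much for our purposes. We therefore keep the Finsler lengths, and compare the tangent norms with Euclidean ones only on average.

\subsection{Balanced norms}
Let $s$ be a norm on a Euclidean plane. Write $e_\theta$ for the unit vector at angle $\theta$, and $\langle\cdot\rangle$ for the average over the unit circle. Then $J(s)=\langle s^{-2}\rangle^{-1}$. We call $s$ \emph{balanced} if $\int_0^{2\pi}s(e_\theta)e^{2i\theta}\,d\theta=0$. This property depends only on the conformal class of the Euclidean structure. It says that the dual ball is in Petty's position of least perimeter \cite{Pe}, and the first assertion below is classical.

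\begin{lemma}\label{lem:balanced}
Every norm on a plane is balanced for exactly one conformal class of inner products, and this class depends continuously on the norm. If $s$ is balanced and $m=\langle s\rangle$, then
\[
\langle s^2\rangle\le\alpha m^2
\quad\text{and}\quad
m^2\le\kappa J(s),
\]
where $\alpha=\pi^2/8-2/9<1.0115$. In particular, $\alpha^3<\kappa$.
\end{lemma}

\begin{proof}
Every symmetric planar convex body is a zonoid \cite[Section 3.5]{Sch}. So $s(v)=\int|v\cdot e_\phi|\,d\mu(\phi)$ for a finite positive measure $\mu$ on $\R/\pi\Z$ that is not concentrated at one point. We use the expansion
\begin{equation}\label{eq:cos}
|\cos\theta|=\frac2\pi\sum_{k\in\Z}\frac{(-1)^k}{1-4k^2}\,e^{2ik\theta}.
\end{equation}
It shows that $\mu$ has mass $\pi m/2$, that the Fourier coefficients of $\theta\mapsto s(e_\theta)$ satisfy $|\hat s(2k)|\le m/|4k^2-1|$, and that $s$ is balanced if and only if $\int e^{2i\phi}\,d\mu=0$. The odd coefficients vanish.

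For $A\in\mathrm{SL}_2(\R)$ and $Q=AA^T$,
\[
\langle s\circ A\rangle=\frac2\pi\int(Qe_\phi\cdot e_\phi)^{1/2}\,d\mu(\phi).
\]
As a function on the hyperbolic plane of positive definite matrices $Q$ of determinant one, this is proper, locally uniformly in $s$. It is strictly convex along geodesics, since there the integrand has the form $(be^t+ce^{-t})^{1/2}$ with $b,c\ge0$ not both zero. Hence it has a unique critical point, its minimum, which depends continuously on $s$. Differentiation shows that $Q=I$ is critical exactly when $\int e^{2i\phi}\,d\mu=0$. Applying this to $s\circ A$, we see that $AA^T$ is critical exactly when $s\circ A$ is balanced. This proves the first assertion.

Now let $s$ be balanced. Parseval's identity for \eqref{eq:cos} gives $\sum_{k\in\Z}(4k^2-1)^{-2}=\pi^2/8$. As $\hat s(\pm2)=0$, we get $\langle s^2\rangle\le(\pi^2/8-2/9)m^2$. Moreover,
\[
s(e_\theta)\ge\int\cos^2(\theta-\phi)\,d\mu(\phi)=\frac\pi4m .
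\]
For $x\ge\pi/4$,
\[
x^{-2}=1-2(x-1)+\frac{1+2x}{x^2}(x-1)^2\le1-2(x-1)+4.2\,(x-1)^2 .
\]
Setting $x=s(e_\theta)/m$ and averaging, we obtain $m^2/J(s)\le1+4.2(\alpha-1)<\kappa$.
\end{proof}

\subsection{Averaging over star-shaped domains}
The star-shaped domains, the reparametrized geodesic flow and its invariant measure in the next proof are those of Chodosh and Vikman \cite{CV}. The final passage to the systole is as in \cite{Li}. Since our speed depends on the direction, we use the inequalities of Jensen and H\"older in place of the time reversal argument of \cite{CV}.

\begin{proposition}\label{prop:average}
Let $(M,g_0)$ be a closed hyperbolic surface with Euler characteristic $\chi$, and let $F$ be a Finsler metric that is balanced for $g_0$ at every point. Put $m(x)=\langle F_x\rangle$ and $A=\int_Mm^2\,d\mathrm{vol}_{g_0}$. Then
\[
A\ge\frac{\pi|\chi|}{2\arcosh^2(1+\kappa|\chi|)}\,\sys(M,F)^2 .
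\]
\end{proposition}

\begin{proof}
Let $SM$ be the unit tangent bundle of $g_0$, with geodesic flow $\phi_t$ and Liouville probability measure $\mathcal L$. Regard $F$, $m$ and $f=F/m$ as positive continuous functions on $SM$. Set
\[
b=\int F\,d\mathcal L=\int m\,d\mathcal L,\qquad \nu=b^{-1}F\mathcal L,
\]
and let $\E$ denote integration against the probability measure $\nu$. By Lemma~\ref{lem:balanced}, the average of $f^2$ over each fiber is at most $\alpha$. Hence
\begin{equation}\label{eq:moments}
\E[f]=\frac1b\int mf^2\,d\mathcal L\le\alpha,
\qquad
\E[f^2/F]\le\frac\alpha b,
\qquad
\E[1/F]=\frac1b .
\end{equation}

Define $T_s(v)$ by $\int_0^{T_s(v)}F(\phi_tv)\,dt=s$, and let $\Psi_s(v)=\phi_{T_s(v)}(v)$. Then $\Psi$ is a flow, and
\[
T_s=\int_0^s\frac{d\sigma}{F\circ\Psi_\sigma}.
\]
This flow preserves $\nu$. For a smooth positive function $F$ on $SM$, this holds because its generator is the geodesic vector field divided by $F$. The continuous case follows by uniform approximation.

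Let $r=\sys(M,F)/2$, and fix $x\in M$ with a lift $\tilde x$ to the hyperbolic plane. The points $\exp_{\tilde x}(tv)$ with $v\in S_xM$ and $0\le t<T_r(v)$ lie at $F$-distance less than $r$ from $\tilde x$. So the set they form projects injectively to $M$. Integrating $m^2$ over it in polar coordinates gives
\[
A\ge\int_{S_xM}\int_0^{T_r(v)}m^2(\phi_tv)\sinh t\,dt\,dv
=\int_{S_xM}\int_0^r\frac{F}{f^2}(\Psi_sv)\sinh T_s(v)\,ds\,dv .
\]
We average over $x$ with respect to the probability measure proportional to $m\,d\mathrm{vol}_{g_0}$. Since $b^{-1}m\mathcal L=f^{-1}\nu$, the result is
\begin{equation}\label{eq:averaged}
\frac A{2\pi}\ge\int_0^r\E[G_s\sinh T_s]\,ds,
\qquad\text{where }G_s=\frac1f\cdot\Big(\frac F{f^2}\circ\Psi_s\Big).
\end{equation}

We claim that for every odd $k\ge1$,
\begin{equation}\label{eq:powers}
\E[G_sT_s^k]\ge\alpha^{-3}s^kb^{1-k}.
\end{equation}
For $k=1$, the invariance of $\nu$ gives $\E[\log(G_s/(F\circ\Psi_\sigma))]=-3\E[\log f]$ for every $\sigma$. Two applications of Jensen's inequality yield
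\[
\E[G_sT_s]=\int_0^s\E\Big[\frac{G_s}{F\circ\Psi_\sigma}\Big]d\sigma
\ge s\,e^{-3\E[\log f]}\ge s\,\E[f]^{-3}\ge\alpha^{-3}s .
\]
For $k\ge3$, write $T_s^k=(G_sT_s^k)\cdot f\cdot\big((f^2/F)\circ\Psi_s\big)$. As $3/k\le1$ and $\nu$ is an invariant probability measure, H\"older's inequality and \eqref{eq:moments} give
\[
(s/b)^k=\E[T_s]^k\le\E[G_sT_s^k]\;\E[f]\;\E[f^2/F]\le\frac{\alpha^2}{b}\,\E[G_sT_s^k].
\]
This proves \eqref{eq:powers}.

Summing the power series of $\sinh$, we find $\E[G_s\sinh T_s]\ge\kappa^{-1}b\sinh(s/b)$. So \eqref{eq:averaged} implies
\[
\frac{\kappa A}{2\pi}\ge b^2\big(\cosh(r/b)-1\big).
\]
The right side is decreasing in $b$. Define $B>0$ by $A=2\pi|\chi|B^2$. By the Gauss--Bonnet theorem $B^2=\int m^2\,d\mathcal L$, so $b\le B$. Replacing $b$ by $B$ gives $\kappa|\chi|\ge\cosh(r/B)-1$. Thus $B\ge r/\arcosh(1+\kappa|\chi|)$, which is the assertion.
\end{proof}

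\subsection{Proofs of Theorems~\ref{thm:negative} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Proposition~\ref{prop:approx}, it suffices to consider a Finsler surface $(M,F)$. Lemma~\ref{lem:balanced} provides a continuous Riemannian metric $g$ for which $F$ is everywhere balanced. Choose smooth metrics $g_n$ converging uniformly to $g$. Let $B_n$ be the positive $g$-symmetric automorphism of $TM$ with $g(B_nv,B_nv)=g_n(v,v)$. Then $F\circ B_n$ is balanced for $g_n$. Since $B_n\to\mathrm{id}$ uniformly, its area and systole converge to those of $F$.

We may thus assume that $g$ is smooth and, by classical uniformization, hyperbolic. This step does not require orientability. Lemma~\ref{lem:balanced} gives $\Area(M,F)\ge A/\kappa$, and Proposition~\ref{prop:average} yields the inequality.

With $t=\arcosh(1+\kappa|\chi|)$, the coefficient equals $\frac{\pi}{2\kappa^2}(\cosh t-1)/t^2$, so it increases with $|\chi|$. Since $\cosh1.35>2.05$ and $\cosh1.8>3.1$, its values at $|\chi|=1$ and $|\chi|=2$ exceed
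\[
\frac{\pi}{2.1\cdot1.35^2}>0.82
\qquad\text{and}\qquad
\frac{2\pi}{2.1\cdot1.8^2}>0.92,
\]
respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Length spaces with $\chi=0$ were treated in Sections~\ref{sec:torus} and~\ref{sec:klein}. For length spaces with $\chi<0$, Theorem~\ref{thm:negative} gives strict inequality. Proposition~\ref{prop:approx} extends the inequality to all metric surfaces of finite area, and it is trivial when the area is infinite.
\end{proof}

\section{Systolic rigidity for the real projective plane}\label{sec:RP}

We use Ivanov's theorem \cite{Iv} in its Holmes--Thompson form: every reversible Finsler metric on $\RP$ satisfies $\Area_\HT\ge\frac2\pi\sys^2$. It passes from smooth to continuous Finsler metrics by uniform approximation. In the equality case, comparing the two areas forces the metric derivative to be Euclidean, and then Pu's averaging argument \cite{Pu} applies.

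\begin{proof}[Proof of Theorem~\ref{thm:RP}]
We may assume that $X$ has finite area. Take $h\colon Z\to X$ from Proposition~\ref{prop:unif}, and scale $Z$ to have curvature $1$. Then $Z$ has area $2\pi$, and its projective lines have length $\pi$. Apply Ivanov's theorem to the metrics $F_n$ of Proposition~\ref{prop:approx}. By \eqref{eq:approx-area}, \eqref{eq:mahler} and \eqref{eq:unif},
\begin{equation}\label{eq:RP}
\frac2\pi\sys(X)^2\le\int_ZJ^*(\md h)\le\int_ZJ(\md h)\le\Area(X).
\end{equation}
This is the inequality, and metrics of constant curvature attain it.

Suppose now that $X$ is a length space with $\sys(X)=\pi$ and $\Area(X)=2\pi$. Then $J^*(\md h)=J(\md h)$ almost everywhere. By \eqref{eq:unif} and the equality case in \eqref{eq:mahler}, at almost every point $\md h$ is either zero or a Euclidean norm of uniformly bounded eccentricity. Using the round structure where $\md h=0$, we obtain a bounded measurable conformal structure on $Z$.

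Lift this structure to the sphere. The measurable Riemann mapping theorem gives a quasiconformal homeomorphism $\tilde\psi$ of the sphere that pulls it back to the round structure. Conjugation by $\tilde\psi$ turns the antipodal map into an anticonformal involution without fixed points. Every such involution is M\"obius conjugate to the antipodal map, so we can arrange that $\tilde\psi$ descends to a homeomorphism $\psi$ of $Z$. By (S3), the surjective homotopy equivalence $k=h\circ\psi$ then satisfies $\md k=u\,|\cdot|$ for a Borel function $u\ge0$ with
\[
\int_Zu^2=\int_ZJ(\md h)=2\pi .
\]

As $u$ is a weak upper gradient of $k$, almost every projective line $c$ satisfies $\int_cu\ge\ell(k\circ c)$. The loop $k\circ c$ is non-contractible, so $\int_cu\ge\pi$. Averaging over all lines gives $\int_Zu\ge2\pi$. Therefore $\int_Z(u-1)^2\le0$. Hence $u=1$ almost everywhere, and $k$ is $1$-Lipschitz by (S4).

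Finally, let $p,q\in Z$ be at distance $\delta\in(0,\pi/2]$. They divide a projective line into arcs of lengths $\delta$ and $\pi-\delta$. Suppose that $k(p)$ and $k(q)$ are joined by a curve of length less than $\delta$. Closing up the images of the two arcs with this curve produces two loops, each of length less than $\pi$. They cannot both be contractible, because the image of the whole line is not. This contradicts $\sys(X)=\pi$. Since $X$ is a length space, $d(k(p),k(q))=\delta$, and $k$ is an isometry.
\end{proof}

\end{document}
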